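\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{An elementary proof of Dickson's theorem on\\ close intermediate subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dickson's theorem that close intermediate C*-subalgebras of finite index are conjugate by a unitary near the identity, with constants independent of the inclusion. An explicit finite product shows that the row metric is at most twice the Kadison--Kastler metric. The unitary is then written down from a quasi-basis and one spectral projection. The proof uses no Grothendieck inequality, similarity theory or basic construction. It also gives a linear bound and removes a faithfulness hypothesis.
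\end{abstract}

\section{Introduction}

Kadison and Kastler \cite{KK} measured the distance $d(A,B)$ between two operator algebras by comparing their unit balls, and asked whether algebras at a small distance must be unitarily conjugate. Christensen's early positive answers cover injective von Neumann algebras \cite{Chr1} and von Neumann subalgebras of a common finite von Neumann algebra \cite{Chr2}. Separable nuclear C*-algebras were treated in \cite{CSSWW}. Two recent preprints announce a positive answer for all von Neumann algebras \cite{OA1} and a negative answer for separable C*-algebras \cite{OA2}.

Our subject is a pair of C*-algebras $A$ and $B$ intermediate to a unital inclusion $C\subseteq D$. Under a finite index assumption, Ino and Watatani \cite{IW} proved conjugacy with constants that depend on the inclusion. Dickson \cite[Theorem 3.7]{Dic} removed this dependence. His theorem assumes a finite index conditional expectation $A\to C$, a faithful conditional expectation $E:D\to B$, and $d(A,B)\leq\gamma<10^{-6}$. It provides a unitary $u\in C'\cap D$ such that
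\begin{equation}\label{dickson}
uAu^*=B\qquad\text{and}\qquad \|u-1\|\leq 16\sqrt{110}\,\gamma^{1/2}+880\gamma .
\end{equation}
We reprove this using matrix calculations and continuous functional calculus. The resulting statement (Theorem \ref{main}) is somewhat stronger: $E$ need not be faithful, $\gamma\leq 1/64$ suffices, and $\|u-1\|\leq16\gamma$.

The proof in \cite{Dic} has two parts, and we replace both. The first introduces the row metric and shows that $d_{\mathrm{row}}\leq220\,d$. It obtains factorisations of rows indirectly, from Haagerup's little Grothendieck inequality, the Blecher--Ruan--Sinclair theorem and the universal operator algebras of Pisier's theory of length \cite{Pis}. We keep Dickson's idea of working with rows, but construct the factorisation by a direct recursion, which gives $d_{\mathrm{row}}\leq2d$. The recursion is a noncommutative variant of the Riesz products with imaginary coefficients used by Salem and Zygmund \cite{SZ}. It treats non-self-adjoint entries by polar decomposition, a device familiar from the row estimate for bounded homomorphisms (\cite{Haa}, \cite[Lemma 2.9]{Dic}).

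The second part of Dickson's proof follows Christensen and Ino--Watatani. One builds the Hilbert module of $E$, averages and perturbs its Jones projection, extracts a $*$-homomorphism $A\to B$, and averages again to implement that homomorphism by a unitary. The basic construction is also used in Ino's von Neumann algebra analogue \cite{Ino}, and in a recent lemma of Ghosh and Kumar \cite[Lemma 4.2]{GK} which gives a bound linear in the completely bounded distance. (By \cite{CCSSWW}, the announced solution of the similarity problem \cite{OA3} makes that distance equivalent to $d$, but this is a much deeper input than the theorem requires.) We work in $M_n(D)$ instead. A quasi-basis turns multiplication by $A$ into multiplication by matrices over $C$, and these pass through $E$ because $C\subseteq B$. This observation leads to a formula for $u$, with no homomorphism to construct first.

Section 2 contains the factorisation and the comparison of the two metrics. Section 3 constructs the unitary.

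\section{Riesz Products and the Row Metric}

We write $X_1$ for the closed unit ball of a normed space $X$. Rectangular matrices over a C*-algebra carry their usual norms, so a row $x=(x_1,\dots,x_n)$ has $\|x\|^2=\|xx^*\|=\|\sum_k x_kx_k^*\|$.

\begin{defn}[\cite{KK,Dic}]
For subspaces $X,Y$ of a normed space, let $d(X,Y)$ be the Hausdorff distance between $X_1$ and $Y_1$. For C*-subalgebras $A,B$ of a C*-algebra $D$, put
\[
d_{\mathrm{row}}(A,B)=\sup_n d\big(M_{1,n}(A),M_{1,n}(B)\big).
\]
\end{defn}

We shall express rows as finite averages of the following kind.

\begin{defn}
Give $\Omega=\{-1,1\}^n$ the uniform probability measure, and denote its coordinates by $\omega_1,\dots,\omega_n$. A tuple $w=(w_1,\dots,w_n)$ of functions from $\Omega$ to a C*-algebra $D$ is \emph{predictable} if each $w_k$ depends only on $\omega_1,\dots,\omega_{k-1}$. For such $w$ and any $f:\Omega\to D$, set
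\[
R(f,w)=\Big(\int_\Omega \omega_1fw_1,\ \dots,\ \int_\Omega\omega_nfw_n\Big)\in M_{1,n}(D).
\]
\end{defn}

\begin{lem}\label{bound}
If $w$ is predictable, then $\|R(f,w)\|\leq\|f\|_\infty\max_k\|w_k\|_\infty$.
\end{lem}

\begin{proof}
We have $R(f,w)=XY$, where $X$ is the row $(2^{-n/2}f(\omega))_\omega$ and $Y$ is the $2^n\times n$ matrix $(2^{-n/2}\omega_kw_k(\omega))_{\omega,k}$. Since $XX^*=\int ff^*$, we have $\|X\|\leq\|f\|_\infty$. The $(j,k)$ entry of $Y^*Y$ is $\int\omega_j\omega_kw_j^*w_k$. For $j\neq k$ the integrand is odd in $\omega_{\max(j,k)}$, so $Y^*Y$ is diagonal and $\|Y\|\leq\max_k\|w_k\|_\infty$.
\end{proof}

\begin{lem}\label{product}
Let $A$ be a unital C*-algebra and let $x\in M_{1,n}(A)$ with $\|x\|<1$. Then $x=R(f,w)$, where $w$ is predictable and $f,w_1,\dots,w_n$ take values in $A_1$.
\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $(1+\epsilon)^n(\epsilon^2+\|x\|^2)\leq1$. Starting from $f_0=\epsilon1$, define functions $\Omega\to A$ for $k=1,\dots,n$ by
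\[
y_k=f_{k-1}^{-1}x_k,\qquad h_k=(\epsilon1+y_ky_k^*)^{1/2},\qquad f_k=f_{k-1}(1+i\omega_kh_k).
\]
As $h_k$ is self-adjoint, induction shows that $f_k$ has invertible values and depends only on $\omega_1,\dots,\omega_k$. The functions $w_k=-ih_k^{-1}y_k$ therefore form a predictable tuple, and $w_kw_k^*\leq1$ because $y_ky_k^*\leq h_k^2$. Next,
\[
f_kf_k^*=f_{k-1}(1+h_k^2)f_{k-1}^*=(1+\epsilon)f_{k-1}f_{k-1}^*+x_kx_k^*,
\]
so $f=f_n$ satisfies $ff^*\leq(1+\epsilon)^n(\epsilon^21+xx^*)\leq1$. Finally, the average of $f_j$ over $\omega_j$ is $f_{j-1}$. Averaging over $\omega_n,\dots,\omega_{k+1}$ in turn, and then over $\omega_k$, gives
\[
\int_\Omega\omega_kfw_k=\int_\Omega\omega_kf_kw_k=\int_\Omega if_{k-1}h_kw_k=\int_\Omega f_{k-1}y_k=x_k.\qedhere
\]
\end{proof}

To approximate a row it now suffices to approximate its factors. This step is Pisier's, and is used in the same way in \cite[Proposition 2.10]{CSSW} and \cite[Theorem 2.11]{Dic}.

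\begin{thm}\label{rowmetric}
If $A$ and $B$ are unital C*-algebras contained in a C*-algebra $D$, then
\[
d_{\mathrm{row}}(A,B)\leq2\,d(A,B).
\]
\end{thm}

\begin{proof}
Let $\gamma>d(A,B)$ and choose any function $\beta:A_1\to B_1$ with $\|\beta(a)-a\|\leq\gamma$ for all $a\in A_1$. Given $x\in M_{1,n}(A)$ with $\|x\|<1$, write $x=R(f,w)$ as in Lemma \ref{product}, and put $f'=\beta\circ f$ and $w_k'=\beta\circ w_k$. Then $w'$ is predictable. By Lemma \ref{bound}, the row $x'=R(f',w')$ belongs to $M_{1,n}(B)_1$ and
\[
\|x-x'\|\leq\|R(f-f',w)\|+\|R(f',w-w')\|\leq2\gamma .
\]
Such rows $x$ are dense in $M_{1,n}(A)_1$, and the roles of $A$ and $B$ can be exchanged.
\end{proof}

\begin{rem}
Although we do not need it, the construction also recovers Dickson's theorem that unital C*-algebras have row length at most $2$ \cite[Theorem 2.6]{Dic}, with constant $1$ in place of $55$. Write $x=XY$ as in Lemmas \ref{bound} and \ref{product}. Then $X=\alpha_1\operatorname{diag}(f(\omega))$ for a scalar unit row $\alpha_1$. Using as indices the pairs $(k,\sigma)$ with $1\leq k\leq n$ and $\sigma\in\{-1,1\}^{k-1}$, we also have $Y=\alpha_2\operatorname{diag}(w_k(\sigma))\alpha_3$, where
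\[
(\alpha_2)_{\omega,(k,\sigma)}=2^{-(n-k+1)/2}\,\omega_k\,\delta_{\sigma,(\omega_1,\dots,\omega_{k-1})},
\qquad (\alpha_3)_{(k,\sigma),j}=2^{-(k-1)/2}\,\delta_{k,j}.
\]
Both of these scalar matrices have orthonormal columns, and hence norm one.
\end{rem}

\section{A Direct Construction for Dickson's Theorem}

Conditional expectations are applied entrywise to matrices, without change of notation. If $E:D\to B$ is a conditional expectation, these entrywise maps are contractive, preserve adjoints, fix matrices over $B$, and satisfy $E(bxb')=bE(x)b'$ whenever $b,b'$ are matrices over $B$ of compatible sizes.

\begin{defn}[\cite{Wat}]
A conditional expectation $F:A\to C$ has \emph{finite index} if it admits a \emph{quasi-basis}, that is, elements $v_1,\dots,v_n\in A$ with
\begin{equation}\label{basis}
a=\sum_{j=1}^nv_jF(v_j^*a),\qquad a\in A.
\end{equation}
\end{defn}

Finite index enters only through the next lemma, which collects standard facts from \cite{Wat}. The row $m$ is the one used in \cite{Dic}, and the same properties are taken as hypotheses in \cite[Lemma 4.2]{GK}.

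\begin{lem}\label{quasi}
Let $C\subseteq A$ be a unital inclusion of C*-algebras with a finite index conditional expectation $F:A\to C$. There are a row $m\in M_{1,n}(A)$ and an adjoint-preserving map $\pi:A\to M_n(C)$ such that
\begin{equation}\label{relations}
mm^*=1,\qquad am=m\pi(a),\qquad m^*a=\pi(a)m^*\qquad(a\in A).
\end{equation}
\end{lem}

\begin{proof}
Arrange a quasi-basis as a row $v$ and put $\pi(a)=(F(v_j^*av_k))_{j,k}$, so that $\pi(a^*)=\pi(a)^*$. Applying \eqref{basis} to each $av_k$ gives $av=v\pi(a)$, and taking adjoints gives $v^*a=\pi(a)v^*$. Hence $T=vv^*$ is central in $A$. By \eqref{basis} we also have $1=vz$ for a column $z$, so $1=vzz^*v^*\leq\|z\|^2T$ and $T$ is invertible. Take $m=T^{-1/2}v$.
\end{proof}

We now replace $m$ by a row $r$ which satisfies the same relations, but for which the projection $r^*r$ has entries in $B$.

\begin{lem}\label{move}
Let $C\subseteq D$ be a unital inclusion with intermediate C*-algebras $A$ and $B$, let $E:D\to B$ be a conditional expectation, and let $m$ and $\pi$ be as in Lemma \ref{quasi}. Suppose that $d_{\mathrm{row}}(A,B)\leq\delta<1/8$. Then $\|E(m)-m\|\leq2\delta$, and there is a row $r\in M_{1,n}(D)$ with
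\[
rr^*=1,\qquad ar=r\pi(a)\quad(a\in A),\qquad r^*r\in M_n(B),\qquad\|mr^*-1\|\leq64\delta^2 .
\]
\end{lem}

\begin{proof}
Let $p$ be the projection $m^*m$. For every $b\in M_{1,n}(B)_1$, the map $E$ fixes $b$ and $b^*b$, so
\[
\|E(m)-m\|\leq2\|m-b\|,\qquad\|E(p)-p\|\leq2\|m^*m-b^*b\|\leq4\|m-b\|.
\]
Taking the infimum over $b$ gives $\|E(m)-m\|\leq2\delta$ and $\|E(p)-p\|\leq4\delta<1/2$. The spectrum of the self-adjoint matrix $E(p)$ thus lies within $4\delta$ of $\{0,1\}$. Its spectral projection $q$ for $(1/2,\infty)$ belongs to $M_n(B)$ and satisfies $\|q-E(p)\|\leq4\delta$. Hence
\begin{equation}\label{close}
\|q-p\|\leq8\delta<1 .
\end{equation}

For $a\in A$ we have $p\pi(a)=m^*am=\pi(a)p$ by \eqref{relations}. The entries of $\pi(a)$ lie in $C\subseteq B$, so applying $E$ shows that $E(p)$ commutes with $\pi(a)$. Therefore $q$ commutes with $\pi(a)$, and by \eqref{relations} the positive contraction $t=mqm^*\in D$ commutes with $A$. Since $mp=m$,
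\[
\|1-t\|=\|m(1-q)\|^2=\|m(p-q)\|^2\leq64\delta^2<1 .
\]
We may thus define
\[
r=t^{-1/2}mq .
\]
Then $rr^*=1$ and $ar=t^{-1/2}m\pi(a)q=r\pi(a)$. Also $mr^*=t^{1/2}$, and $\|1-t^{1/2}\|\leq\|1-t\|\leq 64\delta^2$. Finally, $e=q-r^*r$ satisfies $qe=e$ and $me=mq-t^{1/2}r=0$. So $e=(q-p)e$, and \eqref{close} forces $e=0$. That is, $r^*r=q\in M_n(B)$.
\end{proof}

The required unitary is the unitary part of $E(m)r^*$.

\begin{thm}\label{main}
Let $A$ and $B$ be intermediate C*-algebras of a unital inclusion $C\subseteq D$. Assume that there are a finite index conditional expectation $A\to C$ and a conditional expectation $E:D\to B$. If $d(A,B)\leq\gamma\leq1/64$, then there is a unitary $u\in C'\cap D$ with
\[
uAu^*=B\qquad\text{and}\qquad\|u-1\|\leq16\gamma .
\]
In particular, \eqref{dickson} holds whenever $\gamma<10^{-6}$.
\end{thm}

\begin{proof}
Take $m$ and $\pi$ from Lemma \ref{quasi}. By Theorem \ref{rowmetric}, Lemma \ref{move} applies with $\delta=2\gamma$. Let $r$ be the resulting row and put $s=E(m)r^*\in D$. Then
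\[
\|s-1\|\leq\|E(m)-m\|+\|mr^*-1\|\leq4\gamma+256\gamma^2\leq8\gamma<1,
\]
so $s$ is invertible. For $a\in A$,
\begin{equation}\label{into}
sas^*=E(m)\,(r^*r)\,\pi(a)\,E(m)^*\in B,
\end{equation}
because all four factors are matrices over $B$. For $c\in C$, the adjoint of $c^*r=r\pi(c^*)$ is $r^*c=\pi(c)r^*$, and so
\[
cs=E(cm)r^*=E(m\pi(c))r^*=E(m)\pi(c)r^*=sc .
\]
Thus $u=(ss^*)^{-1/2}s$ is a unitary in the C*-algebra $C'\cap D$. Taking $a=1$ in \eqref{into} shows that $ss^*\in B$, and then \eqref{into} gives $uAu^*\subseteq B$.

Since $\|s\|\leq1+8\gamma$ and $\|s^{-1}\|\leq(1-8\gamma)^{-1}$, the spectrum of $(ss^*)^{1/2}$ lies in $[1-8\gamma,1+8\gamma]$. Hence $\|u-s\|=\|1-(ss^*)^{1/2}\|\leq8\gamma$, and $\|u-1\|\leq16\gamma$.

It follows that every element of $B_1$ is at distance at most $\gamma+2\|u-1\|\leq33/64$ from the closed subspace $uAu^*$ of $B$. By Riesz's lemma this subspace cannot be proper, so $uAu^*=B$.
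\end{proof}

\begin{thebibliography}{99}

\bibitem{CCSSWW} J.~Cameron, E.~Christensen, A.~M. Sinclair, R.~R. Smith, S.~A. White and A.~D. Wiggins. A remark on the similarity and perturbation problems. \emph{C. R. Math. Acad. Sci. Soc. R. Can.}, 35:70--76, 2013.

\bibitem{Chr1} E.~Christensen. Perturbations of operator algebras. \emph{Invent. Math.}, 43:1--13, 1977.

\bibitem{Chr2} E.~Christensen. Perturbations of operator algebras II. \emph{Indiana Univ. Math. J.}, 26:891--904, 1977.

\bibitem{CSSW} E.~Christensen, A.~M. Sinclair, R.~R. Smith and S.~A. White. Perturbations of C*-algebraic invariants. \emph{Geom. Funct. Anal.}, 20:368--397, 2010.

\bibitem{CSSWW} E.~Christensen, A.~M. Sinclair, R.~R. Smith, S.~A. White and W.~Winter. Perturbations of nuclear C*-algebras. \emph{Acta Math.}, 208:93--150, 2012.

\bibitem{Dic} L.~Dickson. A Kadison Kastler row metric and intermediate subalgebras. \emph{Internat. J. Math.}, 25, 2014. arXiv:1404.3070.

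\bibitem{GK} I.~Ghosh and S.~Kumar. Interior angles and perturbations of intermediate C*-subalgebras. Preprint, arXiv:2612.38931, 2026.

\bibitem{Haa} U.~Haagerup. Solution of the similarity problem for cyclic representations of C*-algebras. \emph{Ann. of Math.}, 118:215--240, 1983.

\bibitem{Ino} S.~Ino. Perturbations of von Neumann subalgebras with finite index. \emph{Canad. Math. Bull.}, 59, 2016. arXiv:1407.6097.

\bibitem{IW} S.~Ino and Y.~Watatani. Perturbations of intermediate C*-subalgebras for simple C*-algebras. \emph{Bull. Lond. Math. Soc.}, 46:469--480, 2014.

\bibitem{KK} R.~V. Kadison and D.~Kastler. Perturbations of von Neumann algebras I. Stability of type. \emph{Amer. J. Math.}, 94:38--54, 1972.

\bibitem{OA1} OpenAI. Universal strong Kadison--Kastler stability. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OA2} OpenAI. Close separable C*-algebras without spatial conjugacy. Preprint, \texttt{github.com/openai/math}, October 2026.

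\bibitem{OA3} OpenAI. Kadison's similarity theorem through uniform derivation estimates. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Pis} G.~Pisier. The similarity degree of an operator algebra. \emph{St. Petersburg Math. J.}, 10:103--146, 1999.

\bibitem{SZ} R.~Salem and A.~Zygmund. On a theorem of Banach. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:293--295, 1947.

\bibitem{Wat} Y.~Watatani. Index for C*-subalgebras. \emph{Mem. Amer. Math. Soc.}, 83(424), 1990.

\end{thebibliography}
\end{document}
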